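\documentclass{amsart}
\usepackage{amssymb,cleveref}

\title{Absorption and cancellation of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{proposition}[Thm]{Proposition}
\newtheorem{corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[Thm]{Example}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Abs}{Abs}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\chr}{char}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}
\begin{abstract}
An extension $K$ of a field $k$ absorbs a $k$-variety $V$ if the function field $K(V)$ is isomorphic to $K$ over $k$. For every field $k$, we determine which sets of varieties occur as the set absorbed by some $K$: they are exactly the subtractive submonoids of the monoid of birational classes. We also show that every cancellative congruence on this monoid is the relation $K(V)\cong K(W)$ for a suitable $K$, which can be chosen isomorphic to its free compositum with itself. For instance, there is a countable field $K$ such that $K(V)\cong K(W)$, for varieties $V$ and $W$ over $\mathbb{Q}$, if and only if $\dim V=\dim W$. As a consequence, every countable cancellative commutative monoid is represented by countable fields under free compositum, and Tarski's cube problem has a negative answer for fields.
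\end{abstract}
\maketitle

\section{Introduction}

Zariski's cancellation problem for fields asks whether $K(x)\cong K'(x)$ implies $K\cong K'$. It has been studied mostly for finitely generated extensions of a field $k$. There the answer is positive under suitable rigidity assumptions (see, e.g., \cite{Dev}) and negative in general, by the work of Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCSS}. Square roots are not unique either: Gong and Xu \cite{GX} recently gave an irrational complex variety all of whose higher powers are rational. These are statements about the commutative monoid $\Bir_k$ of birational classes of $k$-varieties under product. Since dimension is additive, no element of this monoid can absorb a nontrivial factor.

For objects with no finite dimension, absorption becomes possible, and it is the subject of Kaplansky's first test problem \cite{Kap} and of Tarski's cube problem. The former asks whether two objects that are direct factors of each other are isomorphic, and the latter whether $X^3\cong X$ implies $X^2\cong X$. Counterexamples were found by Hanf \cite{Hanf} for Boolean algebras, by Corner \cite{Cor} for abelian groups, and by Gowers and Maurey \cite{GM} for Banach spaces. Ketonen \cite{Ket} represented all countable commutative semigroups by countable Boolean algebras. A sharper question is which \emph{small} objects a given object can absorb. For finite Boolean algebras, free abelian groups of finite rank and finite-dimensional Banach spaces, it was treated in \cite{Hanf}, \cite{ES} and \cite{GM}, respectively. In those three cases the small objects are classified by a single integer.

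We consider the same question for fields, where the small objects form the whole monoid $\Bir_k$. Which sets of varieties have the form $\{V\mid K(V)\cong K\}$? More generally, how much information about $V$ can the isomorphism class of $K(V)$ retain? We know of no earlier answer to these questions in the literature. The closest work known to us concerns the encoding of graphs in fields, by Fried and Koll\'ar \cite{FK} and by Miller, Poonen, Schoutens and Shlapentokh \cite{MPSS}. We borrow from \cite{MPSS} the idea of making elements of a field recognizable by means of curves of genus at least $2$ without automorphisms. The use of an index to distinguish objects that differ by a small factor goes back to the examples above, see in particular \cite{GM}. The difficulty in combining these ideas is that no individual element of an absorbed copy of $k(V)$ may be recognizable. We will use direct limits along binary trees that make a sequence of elements recognizable \emph{up to finitely many of its terms}.

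Our results hold over an arbitrary field $k$. For any set $\Sigma$ of nontrivial birational classes and any subgroup $H$ of the free abelian group on $\Sigma$, we construct a field $K$, isomorphic to its free compositum with itself, and give an exact criterion for $K(V)\cong K(W)$ in terms of $H$ (see Theorem~\ref{main}). It follows that the sets of absorbed varieties are precisely the subtractive submonoids of $\Bir_k$ (see Theorem~\ref{absorb}), and that every cancellative congruence on $\Bir_k$ has the form $K(V)\cong K(W)$ (see Theorem~\ref{congr}). This settles the two test problems above for countable fields (see Corollary~\ref{cube}). Finally, we show that cancellativity is also necessary for products of complex curves of genus at least $2$, provided that $K$ is countably generated (see Corollary~\ref{sharp}).

\section{Preliminaries}
We fix a field $k$ and write $\NN=\{1,2,\ldots\}$. Unless stated otherwise, fields contain $k$ and their isomorphisms are $k$-linear. The latter is no restriction if $k$ is a prime field. ``Almost all'' means all but finitely many.

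\subsection{Varieties and free composita}
A \emph{variety} is a geometrically integral separated $k$-scheme of finite type. The function fields of varieties are the finitely generated regular extensions of $k$. The monoid $\Bir_k$ will be written multiplicatively, and we use the same letter for a variety and its class. The identity $1$ is the class of a point, and all other classes have positive dimension.

The tensor product over $k$ of any family of regular extensions is a domain. Its field of fractions, the \emph{free compositum} of the family, is again regular. We denote this operation by $*$. For any field $K$, let $K(V)$ be the function field of $V_K$. Thus $K(V)=K*k(V)$ if $K$ is regular. Define
\[
V\approx_K W\iff K(V)\cong K(W),\qquad \Abs(K)=\{V\in\Bir_k\mid V\approx_K 1\}.
\]
Since $K(V\times U)=K(V)(U)$, the relation $\approx_K$ is a congruence on $\Bir_k$. Hence $\Abs(K)$ is a \emph{subtractive} submonoid, i.e., a submonoid $S$ such that $V\in S$ and $VW\in S$ imply $W\in S$. A congruence $\approx$ is \emph{cancellative} if $VU\approx WU$ implies $V\approx W$.

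\begin{example}
The free compositum of countably many copies of $k(A)$ absorbs $A$. However, if $A=B\times B$, then this field is also the free compositum of countably many copies of $k(B)$, so it absorbs $B$. To absorb only a prescribed set of varieties, we will have to prevent the regrouping of infinitely many factors at once.
\end{example}

We will need the following standard fact.

\begin{lemma}\label{special}
Let $E$ be a directed union of fields of the form $k(A)(t_1,\ldots,t_m)$, where $A$ is a variety of positive dimension and the $t_i$ are indeterminates. If varieties $X$ and $Y$ become birational over $E$, then $XA=YA$ in $\Bir_k$ for one of these $A$.
\end{lemma}
\begin{proof}
A birational map and its inverse are defined over one of the fields $k(A)(t_1,\ldots,t_m)$. They spread out to an isomorphism, over the affine space $\mathbb{A}^m_{k(A)}$, between nonempty open subsets of $X\times\mathbb{A}^m_{k(A)}$ and $Y\times\mathbb{A}^m_{k(A)}$. Since $k(A)$ is infinite, these subsets have nonempty fibres over some $k(A)$-point. Hence $X$ and $Y$ are birational over $k(A)$.
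\end{proof}

\subsection{A pencil of curves}
Let $M$ be a function field in one variable over an algebraically closed field $E$. Besides the Riemann--Hurwitz formula and the Weierstrass gap theorem, we will use two classical results, both valid in every characteristic.
\begin{itemize}
\item \emph{Riemann's inequality} \cite[Section 3.11]{Sti}: if $M=E(x,x')$ with $x,x'\notin E$, then the genus of $M$ is at most $([M:E(x)]-1)([M:E(x')]-1)$.
\item \emph{Severi's theorem} (see \cite{Kani}): there are only finitely many fields $E\subsetneq M'\subseteq M$ such that $M'$ has genus at least $2$ and $M/M'$ is separable.
\end{itemize}

Let $N=7$ if $\chr k\ne7$, and $N=11$ otherwise. Set
\[
f(X,Y)=Y^3+Y^2+XY+X^N,
\]
and let $C_c$ be the affine curve $f(X,Y)=c$. The letter $q$ will denote a nonnegative power of $\chr k$ if $\chr k>0$, and $1$ if $\chr k=0$.

\begin{lemma}\label{rigid}
Let $E$ be algebraically closed and let $c,c'\in E$ be transcendental over $k$.
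\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The curve $C_c$ is integral, and its function field $E(x,y)$ has genus $N-1$.
\item If $x',y'\in E(x,y)$ are not both in $E$ and $f(x',y')=c'$, then $(x',y',c')=(x^q,y^q,c^q)$ for some $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $x$ be an indeterminate, let $y$ be a root of $f(x,Y)=c$, and let $\nu$ be a normalized valuation of $E(x,y)/E$ with $\nu(x)<0$. In the equation $f(x,y)=c$, the terms $y^2$, $xy$ and $c$ have values strictly greater than $\min\{3\nu(y),N\nu(x)\}$. Hence $3\nu(y)=N\nu(x)$, so $3$ divides $\nu(x)$. It follows that $f-c$ is irreducible and that $x$ and $y$ have a unique pole $\infty$, of orders $3$ and $N$, respectively.

At a common zero of the partial derivatives of $f$, we have $Y=-NX^{N-1}$ and $3N^2X^{2N-2}-2NX^{N-1}+X=0$. Thus the critical values of $f$ are algebraic over $k$, and $C_c$ is smooth. Therefore, the ring of functions regular outside $\infty$ has basis $x^iy^j$, $i\ge0$, $0\le j\le 2$. The pole orders $3i+Nj$ are distinct and omit exactly $N-1$ positive integers, so the genus is $N-1$.

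(ii) Both $x'$ and $y'$ are nonconstant, so $E(x',y')$ is the function field of $C_{c'}$. Let $q$ be the inseparable degree of $E(x,y)$ over $E(x',y')$. Then $E(x^q,y^q)$ is a separable extension of $E(x',y')$, and $f(x^q,y^q)=c^q$. Replacing $(x,y,c)$ by $(x^q,y^q,c^q)$, we may assume $q=1$. The two fields have the same genus $N-1\ge6$, so they coincide by the Riemann--Hurwitz formula.

The subfields $E(x)$ and $E(x')$ have index $3$. If they were distinct, they would generate $E(x,y)$, and the genus would be at most $4$. Hence $E(x)=E(x')$. Next, $\infty$ is the only place that is totally ramified over this subfield. Indeed, total ramification over $x=\xi$ would give $f(\xi,Y)-c=(Y-r)^3$ for some $r$. Then $-3r=1$, $\xi=3r^2$ and $c=\xi^N+r^3\in k$, which is false. It follows that $\infty$ is also the unique pole of $x'$ and $y'$, of orders $3$ and $N$. Thus
\[
x'=\alpha x+\beta,\qquad y'=\delta y+g(x),
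\]
where $\alpha,\delta\in E^\times$, $\beta\in E$ and $g\in E[X]$. The polynomial $f(\alpha X+\beta,\delta Y+g)-c'$ is divisible by $f-c$, so it equals $\delta^3(f-c)$. Comparing the coefficients of $Y^2$, $Y$ and $1$, we get
\begin{gather*}
3g+1=\delta,\qquad 3g^2+2g+\alpha X+\beta=\delta^2X,\\
g^3+g^2+(\alpha X+\beta)g+(\alpha X+\beta)^N-c'=\delta^3(X^N-c).
\end{gather*}
We have $\deg g\le1$, by the first equation if $\chr k\neq3$ and by the second otherwise. In the third equation, the coefficient of $X^{N-1}$ gives $\beta=0$. Then the coefficient of $X^3$ shows that $g$ is constant, and the coefficient of $X$ gives $g=0$. Hence $\delta=1$, $\alpha=1$ and $c'=c$.
\end{proof}

\begin{lemma}\label{constant}
Let $E$ be a field, let $c\in E$ be transcendental over $k$, and let $A$ be a variety. Then $C_c(E(A))=C_c(E)$.
\end{lemma}
\begin{proof}
Suppose not. Since $E$ is algebraically closed in $E(A)$, we obtain a nonconstant rational map from $A_{\bar E}$ to $C_c$. The set $A(\bar k)$ is dense in $A_{\bar E}$, so it contains two points at which this map is defined and takes different values. Join them by an irreducible curve $B\subseteq A_{\bar k}$. Restriction to $B$ gives nonconstant $x,y\in\bar E(B)$ with $f(x,y)=c$.

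If $\chr k=p>0$ and both $x$ and $y$ are $p$-th powers, we replace $x$, $y$ and $c$ by their $p$-th roots. After finitely many such steps, $\bar E(B)$ is separable over $\bar E(x,y)$. Every $\theta\in\Aut(\bar E/\bar k)$ extends to an automorphism of $\bar E(B)$ fixing $\bar k(B)$. It takes $\bar E(x,y)$ to a copy of the function field of $C_{\theta(c)}$, over which $\bar E(B)$ is separable. By Lemma~\ref{rigid}, these subfields have genus at least $2$ and are distinct for distinct values of $\theta(c)$. There are infinitely many such values, contradicting Severi's theorem.
\end{proof}

\subsection{Direct limits attached to labelled forests}
A \emph{forest} will mean a disjoint union of any number of infinite rooted binary trees. Each vertex $v$ has a left child $v0$ and a right child $v1$. The \emph{descendants} of $v$ do not include $v$. An \emph{antichain} is a set of vertices none of which is a descendant of another.

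Let $L$ be the free compositum of a family of function fields of varieties, which we call the \emph{factors} of $L$. A \emph{labelled forest over $L$} is a forest $F$ with a map $\lambda\colon F\to L$.

\begin{definition}
For each $m\ge0$, adjoin to $L$ independent indeterminates $c_v$, one for each vertex $v\in F$ of depth $m$. Embed the $m$-th field in the next one by
\begin{equation}\label{rel}
c_v=f(z_{v0},z_{v1}),\qquad\text{where } z_u:=c_u+\lambda(u).
\end{equation}
The direct limit of these fields is denoted by $L\tw F$.
\end{definition}

These maps are embeddings because nonconstant polynomials in pairwise disjoint sets of variables are algebraically independent. For the same reason, the elements $c_v$ indexed by any antichain are algebraically independent over $L$. Also,
\begin{equation}\label{distinct}
c_u-c_v\notin L\quad\text{if } u\ne v.
\end{equation}
Indeed, it remains to consider the case where $v$ is a descendant of $u$. Then $c_u$, written as a polynomial in the variables of the same depth as $v$, involves variables on both sides of $u$.

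The field $L\tw F$ does not depend on the labels of the roots, so we may change these at will. The following two rules will be used to decompose it.

\begin{lemma}\label{prune}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $F_i$ is a labelled forest over $L_i$, possibly empty, then
\[
(L_1*L_2)\tw{F_1\sqcup F_2}=L_1\tw{F_1}*L_2\tw{F_2}.
\]
\item Let $D\subseteq F$ be closed under taking children and contain almost all vertices of each tree of $F$. Then $D$ is a forest and $L\tw F=L\tw D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds at each depth. For (ii), the independence of antichains shows that $L(c_v\mid v\in D)$ is $L\tw D$. By \eqref{rel}, this subfield contains $c_v$ for all $v\in F$.
\end{proof}

It will be convenient to exhaust $L\tw F$ by finitely generated subfields. Let $L_0$ be the compositum of finitely many factors of $L$. Let $U\subseteq F$ be a finite set that contains the parent and the sibling of each of its non-root vertices, and suppose that $\lambda(U)\subseteq L_0$. We call $L_0(c_v\mid v\in U)$ a \emph{stage}. Its \emph{leaves} are the vertices of $U$ whose children are not in $U$. The stage is purely transcendental over $L_0$, with basis given by the $c_v$ for its leaves $v$. Every vertex is a leaf of some stage.

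Starting from any stage, we can reach a stage containing any given finite subset of $L\tw F$ by finitely many \emph{steps} $E_1\subseteq E_2$ of the following kinds:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item add a factor to $L_0$ or a root to $U$; then $E_2=E_1(A)$ for a variety $A$;
\item add to $U$ the children of a leaf $v$, provided that their labels are in $L_0$; then $E_2=E_1(z_{v0},z_{v1})$ is the function field of $C_{c_v}$ over $E_1$.
\end{enumerate}
All steps are regular extensions. Hence $L\tw F$ is regular over $k$, and every stage is algebraically closed in it.

\section{Isomorphisms between the direct limits}
In this section, $F$ and $F'$ are labelled forests over $L$ and $L'$, and
\[
\varphi\colon L\tw F\to L'\tw{F'}
\]
is an isomorphism. We do not assume that $\varphi(L)=L'$. Our aim is to show that $\varphi$ nevertheless respects a large part of the forests and their labels. We use the same symbols $c$, $z$ and $\lambda$ on both sides.

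\begin{definition}
A vertex $v\in F$ is \emph{standard} if there is $v'\in F'$ such that $\varphi(z_{v0})=z_{v'0}$ and $\varphi(z_{v1})=z_{v'1}$.
\end{definition}

In this case $\varphi(c_v)=c_{v'}$, so $v'$ is unique by \eqref{distinct}. We denote it by $\gamma(v)$. The vertex $\gamma(v)$ is standard for $\varphi^{-1}$, and the corresponding vertex of $F$ is $v$.

\begin{lemma}\label{dichotomy}
If $v$ is not standard, then every stage that contains $\varphi(c_v)$ also contains $\varphi(z_{v0})$ and $\varphi(z_{v1})$.
\end{lemma}
\begin{proof}
The pair $(\varphi(z_{v0}),\varphi(z_{v1}))$ is a point of $C_c$, where $c=\varphi(c_v)$ is transcendental over $k$. Suppose that this point is not defined over some stage containing $c$. Enlarging that stage, we find a step $E_1\subseteq E_2$ such that $c\in E_1$ and the point is defined over $E_2$ but not over $E_1$. By Lemma~\ref{constant}, the step is of kind (b). Since $E_1$ is algebraically closed in $E_2$, Lemma~\ref{rigid} applies over $\bar E_1$. It shows that the point is $(z_{v'0}^q,z_{v'1}^q)$ for some $v'\in F'$.

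In particular, $z_{v0}$ is a $q$-th power in $L\tw F$. But a stage with leaf $v0$ is a rational function field in $z_{v0}$ over a subfield, and it is algebraically closed in $L\tw F$. Hence $q=1$ and $v$ is standard, a contradiction.
\end{proof}

\begin{proposition}\label{propagate}
Let $v$ be standard, let $i\in\{0,1\}$, and suppose that $\lambda(vi)\in k$. Then $vi$ is standard, $\gamma(vi)=\gamma(v)i$, and $\lambda(\gamma(v)i)=\lambda(vi)$.
\end{proposition}
\begin{proof}
Put $u=vi$ and $u'=\gamma(v)i$. Then
\[
t:=\varphi(c_u)=c_{u'}+\lambda(u')-\lambda(u).
\]
Let $E$ be a stage with leaf $u'$. It has the form $k(A)(c_{u'})$ for a variety $A$ with $\lambda(u')\in k(A)$. Thus $E=k(t)(A)$, and $C_t(E)=C_t(k(t))$ by Lemma~\ref{constant}. The point $(\varphi(z_{u0}),\varphi(z_{u1}))$ of $C_t$ has algebraically independent coordinates over $k$, so it is not defined over $E$. By Lemma~\ref{dichotomy}, $u$ is standard. Now $c_{\gamma(u)}=t\in c_{u'}+L'$, so \eqref{distinct} gives $\gamma(u)=u'$, and then $\lambda(u')=\lambda(u)$.
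\end{proof}

For a vertex $v$, let $T(v)$ be the smallest set that contains $v$ and contains every child with label in $k$ of each of its elements.

\begin{proposition}\label{almostall}
For every $v\in F$, almost all vertices of $T(v)$ are standard.
\end{proposition}
\begin{proof}
By Proposition~\ref{propagate}, the parent of a non-standard vertex in $T(v)\setminus\{v\}$ is non-standard. If there were infinitely many non-standard vertices, K\"onig's lemma would give an infinite path $v=v_0,v_1,\ldots$ in $T(v)$ consisting of them.

Choose a stage $E$ containing $\varphi(c_v)$. If $\varphi(c_{v_n})\in E$, then $\varphi(z_{v_n0}),\varphi(z_{v_n1})\in E$ by Lemma~\ref{dichotomy}. Since $\lambda(v_{n+1})\in k$, we also get $\varphi(c_{v_{n+1}})\in E$. By induction, $E$ contains $\varphi(z_u)$ for the sibling $u$ of every $v_n$, $n\ge1$. These siblings form an infinite antichain, so $E$ has infinite transcendence degree over $k$. This is impossible, as $E$ is finitely generated.
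\end{proof}

It remains to deal with labels outside $k$. For $\varepsilon\in\{0,1\}$, a vertex is \emph{$\varepsilon$-quiet} if all of its descendants have label $\varepsilon$. Let $Q_\varepsilon\subseteq L\tw F$ be the field generated over $k$ by the $c_v$ for all $\varepsilon$-quiet $v$, and define $Q'_\varepsilon\subseteq L'\tw{F'}$ in the same way.

\begin{lemma}\label{quiet}
We have $Q_0\cap Q_1=k$ and $\varphi(Q_\varepsilon)=Q'_\varepsilon$.
\end{lemma}
\begin{proof}
Any element of $Q_\varepsilon$ is a rational function over $k$ in the $c_v$ for $\varepsilon$-quiet $v$ of depth $m$, for all sufficiently large $m$. No vertex is both $0$-quiet and $1$-quiet, which gives the first assertion.

If $v$ is $\varepsilon$-quiet, then all of its descendants $u$ of some fixed large depth are standard, by Proposition~\ref{almostall}. The vertices $\gamma(u)$ are $\varepsilon$-quiet by Proposition~\ref{propagate}. Since $c_v$ is a polynomial over $k$ in these $c_u$, we get $\varphi(Q_\varepsilon)\subseteq Q'_\varepsilon$. The same argument applies to $\varphi^{-1}$.
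\end{proof}

\begin{definition}
A vertex $v$ is a \emph{tag} with \emph{value} $\ell\in L\setminus k$ if $\lambda(v0)=\lambda(v1)=\ell$, the vertex $v0$ is $0$-quiet, and the vertex $v1$ is $1$-quiet. A labelled forest is \emph{admissible} if every vertex with label outside $k$ is a child of a tag.
\end{definition}

\begin{proposition}\label{tags}
Suppose that $F'$ is admissible. If $v\in F$ is a standard tag with value $\ell$, then $\gamma(v)$ is a tag, and its value $\ell'$ satisfies $\varphi(\ell)\in\ell'+k$.
\end{proposition}
\begin{proof}
Let $v'=\gamma(v)$. If $\lambda(v'0)\in k$, then Proposition~\ref{propagate} for $\varphi^{-1}$ gives $\ell\in k$, which is false. Hence $v'$ is a tag. For $\varepsilon=0,1$, the equation $\varphi(z_{v\varepsilon})=z_{v'\varepsilon}$ and Lemma~\ref{quiet} give
\[
\varphi(\ell)-\ell'=c_{v'\varepsilon}-\varphi(c_{v\varepsilon})\in Q'_\varepsilon.
\]
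Therefore $\varphi(\ell)-\ell'\in Q'_0\cap Q'_1=k$.
\end{proof}

\section{Main results}
Fix a nonempty subset $\Sigma\subseteq\Bir_k\setminus\{1\}$ and a variety $A_\sigma$ in each class $\sigma\in\Sigma$. Let $\ZZ^{(\Sigma)}$ be the group of finitely supported families of integers indexed by $\Sigma$. For $a\in\ZZ_{\ge0}^{(\Sigma)}$, write $A^a=\prod_\sigma A_\sigma^{a_\sigma}$. Fix also a subgroup $H\le\ZZ^{(\Sigma)}$. We will associate to these data a field $K=L\tw F$.

\smallskip
\emph{The field $L$.} Let $\Omega_0$ be the set of finite words in $0$ and $1$, including the empty word, and let $\Omega=\Omega_0\sqcup\{\bullet\}$. The elements of $\Omega\times\Sigma\times\NN$ will be called \emph{slots}. The factors of $L$ are
\begin{itemize}
\item a copy $L_{w,\sigma,j}$ of $k(A_\sigma)$ for each slot $(w,\sigma,j)$;
\item a rational function field $k(t_{w,h})$ for each $w\in\Omega$ and $h\in H$.
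\end{itemize}
Choose a finite set $G_\sigma\subseteq k(A_\sigma)\setminus k$ that generates $k(A_\sigma)$ over $k$. Let $Y$ be the set of triples $(\sigma,j,g)$ with $\sigma\in\Sigma$, $j\in\NN$ and $g\in G_\sigma$, and let $\tau$ be one more symbol. For $w\in\Omega$ and $h\in H$, put
\[
\ell_{w,h}(\tau)=t_{w,h},\qquad \ell_{w,h}(\sigma,j,g)=\text{the copy of $g$ in }L_{w,\sigma,j+h_\sigma}.
\]
The latter is defined when $j+h_\sigma\ge1$, hence for almost all elements of $Y$.

\smallskip
\emph{The sequences.} Consider sequences $s=(s_n)_{n\in\NN}$ such that $s_n=\tau$ for odd $n$, while $s_2,s_4,\ldots$ are distinct elements of $Y$. We choose a set $\mathcal S$ of such sequences and elements $e_{s,n}\in k$ with the following properties:
\begin{enumerate}
\renewcommand{\labelenumi}{(S\arabic{enumi})}
\item every countable subset of $Y$ is contained in the range of some $s\in\mathcal S$;
\item if $e_{s,n}=e_{s',n+d}$ for all $n\ge n_0$, then $s_n=s'_{n+d}$ for all $n\ge n_0$.
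\end{enumerate}
If $\Sigma$ is countable, take a single sequence that runs through all of $Y$, and let $e_{s,n}$ be $1$ if $n$ is a square and $0$ otherwise. The hypothesis of (S2) then forces $d=0$. If $\Sigma$ is uncountable, then $|Y|\le|k|$, because $|\Bir_k|\le\max\{|k|,\aleph_0\}$. In this case take all sequences, and let $e_{s,n}$ be the image of $s_n$ under a fixed injection $Y\cup\{\tau\}\to k$.

\smallskip
\emph{The forest $F$.} For $s\in\mathcal S$ and $h\in H$, let $n(s,h)$ be the least positive integer such that $\ell_{w,h}(s_n)$ is defined for all $n\ge n(s,h)$. It does not depend on $w$, and $n(s,0)=1$. The \emph{ray} $R_{s,w,h}$ is the labelled tree described as follows:
\begin{itemize}
\item its leftmost path consists of vertices $r_n$, $n\ge n(s,h)$, where $r_{n+1}=r_n0$ and $\lambda(r_n)=e_{s,n}$;
\item the vertex $r_n1$ has label $0$ and is a tag with value $\ell_{w,h}(s_n)$.
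\end{itemize}
For each $s$, we assemble the rays $R_{s,w,0}$ with $w\in\Omega_0$ into a single tree $M_s$. It has vertices $m_w$, $w\in\Omega_0$, and its root corresponds to the empty word. The left child of $m_w$ is the root of $R_{s,w,0}$. The right child of $m_w$ has children $m_{w0}$ and $m_{w1}$. The vertices $m_w$ and their right children have label $0$.

The forest $F$ is the disjoint union of all $M_s$ and all remaining rays, i.e., those with $w=\bullet$ or $h\ne0$. Thus every ray occurs in $F$ exactly once. The forest is admissible, and its tags are precisely the vertices $r_n1$ of the rays. We set $K=L\tw F$. If $\Sigma$ is countable, then $K$ is countably generated over $k$.

By Lemma~\ref{prune}(i), we have $K=P*K_0$. Here $P$ is built from the factors and rays with $w=\bullet$, and $K_0$ from all the others.

\begin{proposition}\label{idem}
$K*K\cong K$.
\end{proposition}
\begin{proof}
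Remove from each $M_s$ the root and its right child. By Lemma~\ref{prune}, this does not change $K_0$ and splits it into three factors. They correspond to the empty word, the words beginning with $0$, and the words beginning with $1$. The first is a copy of $P$, and the other two are copies of $K_0$. Hence
\[
K*K\cong P*(P*K_0*K_0)\cong P*K_0=K.\qedhere
\]
\end{proof}

\begin{proposition}\label{suff}
If $a,b\in\ZZ_{\ge0}^{(\Sigma)}$ and $b-a\in H$, then there is a regular extension $K_1$ such that $K\cong K_1(A^a)\cong K_1(A^b)$.
\end{proposition}
\begin{proof}
It suffices to prove this for $P$ in place of $K$. Put $d=b-a$. Let $L^a$ be the field generated by all $t_{\bullet,h}$ and all $L_{\bullet,\sigma,j}$ with $j>a_\sigma$, and define $L^b$ similarly. There is an isomorphism $\theta\colon L^a\to L^b$ that sends $t_{\bullet,h}$ to $t_{\bullet,h+d}$ and identifies $L_{\bullet,\sigma,j}$ with $L_{\bullet,\sigma,j+d_\sigma}$.

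For each pair $(s,h)$, choose $n_0>\max\{n(s,h),n(s,h+d)\}$ such that $\ell_{\bullet,h}(s_n)\in L^a$ for all $n\ge n_0$. For these $n$, we have
\begin{equation}\label{shift}
\theta(\ell_{\bullet,h}(s_n))=\ell_{\bullet,h+d}(s_n).
\end{equation}
Remove from $R_{s,\bullet,h}$ the vertices $r_n$ and $r_n1$ with $n<n_0$. What remains is a tail of the ray and, for each $\varepsilon$, a finite nonzero number of trees with $\varepsilon$-quiet root. Doing this for all $(s,h)$ and resetting the labels of roots to $0$, we obtain a labelled forest $F^a$ over $L^a$. Cutting instead each ray $R_{s,\bullet,h+d}$ at the same $n_0$, we obtain a labelled forest $F^b$ over $L^b$. By Lemma~\ref{prune},
\[
P\cong L^a\tw{F^a}*k(A^a)\cong L^b\tw{F^b}*k(A^b).
\]
If $d=0$, we are done. Otherwise $H$ is infinite, so each of $F^a$ and $F^b$ has exactly $|\mathcal S\times H|$ trees with $\varepsilon$-quiet root, for each $\varepsilon$. The tails correspond to each other by \eqref{shift}. Hence $\theta$ extends to an isomorphism $L^a\tw{F^a}\to L^b\tw{F^b}$.
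\end{proof}

We can now give the isomorphism criterion.

\begin{Thm}\label{main}
Let $k$ be any field, let $\Sigma\subseteq\Bir_k\setminus\{1\}$ be nonempty, and let $H\le\ZZ^{(\Sigma)}$. The regular extension $K$ constructed above satisfies $K*K\cong K$, and for any varieties $V$ and $W$ the following are equivalent:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $K(V)\cong K(W)$;
\item $VA^a=WA^b$ in $\Bir_k$ for some $a,b\in\ZZ_{\ge0}^{(\Sigma)}$ with $b-a\in H$.
\end{enumerate}
If $\Sigma$ is countable, then $K$ is countably generated over $k$.
\end{Thm}
\begin{proof}
In view of Proposition~\ref{idem}, only the equivalence remains to be proved.

(ii) $\Rightarrow$ (i): By Proposition~\ref{suff},
\[
K(V)\cong K_1(V\times A^a)\cong K_1(W\times A^b)\cong K(W).
\]

(i) $\Rightarrow$ (ii): Let $\varphi\colon K(V)\to K(W)$ be an isomorphism. Since $K(V)=(L*k(V))\tw F$ and $K(W)=(L*k(W))\tw F$, the results of the previous section apply to $\varphi$ and $\varphi^{-1}$.

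\emph{Step 1: the action on rays.} Call a vertex $r_n$ of a ray \emph{good} if it has a parent in $F$ and this parent is standard. By Proposition~\ref{almostall}, almost all $r_n$ in any given ray are good.

Suppose that $r_{n_0}\in R_{s,w,h}$ is good. By Proposition~\ref{propagate}, the vertices $r_n$ and $r_n1$ are standard for all $n\ge n_0$. By Proposition~\ref{tags}, the right child of $\gamma(r_{n_0})$ is a tag. Hence $\gamma(r_{n_0})$ is the vertex $r_{n_0+d}$ of some ray $R_{s',w',h'}$. Using Proposition~\ref{propagate} again, we get $\gamma(r_n)=r_{n+d}$ and $e_{s,n}=e_{s',n+d}$ for all $n\ge n_0$. By (S2), $s_n=s'_{n+d}$ for these $n$. Thus $\ell_{w',h'}(s_n)$ is defined, and Proposition~\ref{tags} gives
\begin{equation}\label{values}
\varphi(\ell_{w,h}(s_n))\in\ell_{w',h'}(s_n)+k\qquad\text{for all } n\ge n_0.
\end{equation}
Taking $n$ odd, we obtain
\begin{equation}\label{tees}
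\varphi(t_{w,h})\in t_{w',h'}+k.
\end{equation}
In particular, $(w',h')$ depends only on $(w,h)$, and not on $s$ or $n_0$. For $h=0$, we denote this pair by $(\pi w,h^w)$.

\emph{Step 2: the action on slots.} Let $J$ be the set of slots $(w,\sigma,j)$ such that
\[
j+h^w_\sigma\ge1\quad\text{and}\quad\varphi(L_{w,\sigma,j})=L_{\pi w,\sigma,j+h^w_\sigma}.
\]
We claim that $J$ contains almost all slots. Otherwise, choose a countably infinite set $X$ of slots outside $J$. By (S1), some $s\in\mathcal S$ takes all the values $(\sigma,j,g)$ with $(w,\sigma,j)\in X$ and $g\in G_\sigma$. Since $G_\sigma$ generates $k(A_\sigma)$, it follows from \eqref{values} that for each $(w,\sigma,j)\in X$ there is $n$ such that $s_n\in\{\sigma\}\times\{j\}\times G_\sigma$ and $r_n\in R_{s,w,0}$ is not good. Distinct slots give distinct vertices. But all these vertices lie in $T(v)$, where $v$ is the root of $M_s$ or of $R_{s,\bullet,0}$. This contradicts Proposition~\ref{almostall} and proves the claim.

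Let $\tilde\pi$, $\tilde h^w$ and $\tilde J$ be the corresponding data for $\varphi^{-1}$. For fixed $w$ and $\sigma$ and all large $j$, we have $(w,\sigma,j)\in J$ and $(\pi w,\sigma,j+h^w_\sigma)\in\tilde J$. Distinct slots have distinct fields, so $\tilde\pi\pi w=w$ and $\tilde h^{\pi w}=-h^w$. By symmetry, $\pi$ and $\tilde\pi$ are mutually inverse. It follows that
\[
(w,\sigma,j)\mapsto(\pi w,\sigma,j+h^w_\sigma)
\]
is a bijection $J\to\tilde J$.

Let $a_\sigma$ and $b_\sigma$ be the numbers of slots with middle entry $\sigma$ outside $J$ and $\tilde J$, respectively. If $I\subseteq\NN$ is cofinite and $I+d\subseteq\NN$, then $|\NN\setminus(I+d)|=|\NN\setminus I|+d$. Apply this to $I=\{j\mid(w,\sigma,j)\in J\}$ and $d=h^w_\sigma$, for all $w$ and $\sigma$. We find that $h^w=0$ for almost all $w$ and
\begin{equation}\label{index}
b-a=\sum_{w\in\Omega}h^w\in H.
\end{equation}

\emph{Step 3: a common base field.} Let $L_J$ be the field generated by the factors of the slots in $J$ and by all $t_{w,h}$. Define $L_{\tilde J}$ similarly. By Step 2 and by \eqref{tees} for $\varphi$ and $\varphi^{-1}$, we have $\varphi(L_J)=L_{\tilde J}$.

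Let $D\subseteq F$ be the set of vertices all of whose descendants have labels in $L_J$, and define $\tilde D$ using $L_{\tilde J}$. Each tree of $F$ has only finitely many tags with value in the factor of a given slot. Hence $D$ and $\tilde D$ satisfy the hypothesis of Lemma~\ref{prune}(ii). Put
\[
E=L_J(c_v\mid v\in D),\qquad \tilde E=L_{\tilde J}(c_v\mid v\in\tilde D).
\]
After resetting the labels of roots, these are the fields $L_J\tw D$ and $L_{\tilde J}\tw{\tilde D}$. Lemma~\ref{prune} gives
\begin{equation}\label{split}
K(V)=E(V\times A^a),\qquad K(W)=\tilde E(W\times A^b).
\end{equation}

We claim that $\varphi(E)=\tilde E$. First let $u\in D$ be standard. Following paths down from $u$ and applying Proposition~\ref{propagate}, we see that $\gamma$ matches vertices and their labels until a tag is reached. By Proposition~\ref{tags}, it takes such a tag to a tag with value in $\varphi(L_J)=L_{\tilde J}$. Hence $\gamma(u)\in\tilde D$, and $\varphi(c_u)=c_{\gamma(u)}\in\tilde E$.

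Now let $v\in D$ be arbitrary. By Proposition~\ref{almostall}, there is a depth at which every descendant $u$ of $v$ is either standard or outside $T(v)$. In the second case $u$ is quiet, because $F$ is admissible. Since $\tilde D$ contains all quiet vertices, Lemma~\ref{quiet} then gives $\varphi(c_u)\in\tilde E$. The element $c_v$ is a polynomial over $L_J$ in the $c_u$ of this depth, so $\varphi(c_v)\in\tilde E$. Thus $\varphi(E)\subseteq\tilde E$, and the claim follows by symmetry.

\emph{Step 4: specialization.} Identify $\tilde E$ with $E$ by the $k$-isomorphism $\varphi|_E$. Then \eqref{split} shows that $V\times A^a$ and $W\times A^b$ become birational over $E$. The field $E=L_J\tw D$ is the directed union of those of its stages that contain the factor of at least one slot. These have the form $k(A^{a'})(t_1,\ldots,t_m)$ with $a'\ne0$. By Lemma~\ref{special}, $VA^{a+a'}=WA^{b+a'}$ for some $a'$. Together with \eqref{index}, this proves (ii).
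\end{proof}

Taking $H$ as large as possible, we obtain a complete description of the sets of absorbed varieties.

\begin{Thm}\label{absorb}
Let $k$ be any field. A subset $S\subseteq\Bir_k$ equals $\Abs(K)$ for some extension $K$ of $k$ if and only if $S$ is a subtractive submonoid. In this case $K$ can be chosen regular with $K*K\cong K$, and countably generated if $S$ is countable.
\end{Thm}
\begin{proof}
We have already observed that $\Abs(K)$ is a subtractive submonoid. Conversely, let $S$ be one. If $S=\{1\}$, take $K=k$. Otherwise apply Theorem~\ref{main} with $\Sigma=S\setminus\{1\}$ and $H=\ZZ^{(\Sigma)}$. Then $V\in\Abs(K)$ if and only if $VU\in S$ for some $U\in S$, which means that $V\in S$.
\end{proof}

\begin{Thm}\label{congr}
Let $k$ be any field, let $\mathcal B$ be a submonoid of $\Bir_k$, and let $\approx$ be a cancellative congruence on $\mathcal B$. Then there is a regular extension $K$ such that, for all $V,W\in\mathcal B$,
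\[
K(V)*K(W)\cong K(V\times W)\qquad\text{and}\qquad K(V)\cong K(W)\iff V\approx W.
\]
If $\mathcal B$ is countable, then $K$ can be chosen countably generated.
\end{Thm}
\begin{proof}
We may assume that $\Sigma:=\mathcal B\setminus\{1\}$ is nonempty. The monoid $\mathcal B/{\approx}$ embeds in its group completion $\Gamma$. Let $\chi\colon\mathcal B\to\Gamma$ be the resulting homomorphism, let $H$ be the kernel of the induced map $\ZZ^{(\Sigma)}\to\Gamma$, and let $K$ be given by Theorem~\ref{main}. The first assertion follows from $K*K\cong K$.

If $VA^a=WA^b$ with $b-a\in H$, then $\chi(V)=\chi(W)$, so $V\approx W$. Conversely, if $V\approx W$, choose $a$ and $b$ with $A^a=W$ and $A^b=V$. Then $b-a\in H$ and $VA^a=WA^b$.
\end{proof}

\begin{example}
Equality of dimensions is a cancellative congruence on $\Bir_k$. Hence there is a field $K$ such that $K(V)\cong K(W)$ if and only if $\dim V=\dim W$. For this field, $K(C)\cong K(x)$ for every curve $C$, although $K$ absorbs no variety of positive dimension. If $k$ is a prime field, then $K$ is countable, and the criterion applies to isomorphisms of abstract fields.
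\end{example}

\begin{corollary}\label{cube}
For every countable cancellative commutative monoid $M$, there are pairwise non-isomorphic countable regular extensions $K_m$ of $\QQ$, $m\in M$, such that $K_m*K_n\cong K_{m+n}$ for all $m,n\in M$. In particular, there is a countable field $K'$ such that
\[
K'*K'*K'\cong K'\qquad\text{but}\qquad K'*K'\not\cong K'.
\]
The non-isomorphic fields $K'$ and $K'*K'$ are then factors of each other with respect to free compositum.
\end{corollary}
\begin{proof}
Take an infinite sequence of pairwise non-isogenous elliptic curves over $\QQ$. Birational abelian varieties are isomorphic, and their simple factors are unique up to isogeny. Hence these curves generate a free commutative submonoid $\mathcal B\subseteq\Bir_\QQ$. Write $M$ as a quotient of $\mathcal B$ and apply Theorem~\ref{congr}. For the last assertions, take $M=\ZZ/2\ZZ$ and let $K'$ correspond to its nonzero element.
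\end{proof}

The next result shows that cancellativity cannot be omitted from the countable case of Theorem~\ref{congr}.

\begin{proposition}\label{curves}
Let $k$ be an uncountable algebraically closed field of characteristic $0$, and let $C$ be a smooth projective curve of genus at least $2$. If $K$ and $K'$ are countably generated over $k$ and $K(C)\cong K'(C)$, then $K\cong K'$.
\end{proposition}
\begin{proof}
The curve, the relations among countably many generators of $K$ and $K'$, and the isomorphism with its inverse involve only countably many elements of $k$. Hence all these data descend to a countable algebraically closed field $k_0\subseteq k$. We regard $C$ as a curve over $k_0$. Then $K$ and $K'$ are the fields of fractions of $K_0\otimes_{k_0}k$ and $K'_0\otimes_{k_0}k$, for extensions $K_0$ and $K'_0$ of $k_0$ with
\[
M:=K_0(p)=K'_0(p'),
\]
where $p,p'\in C(M)$ are generic over $K_0$ and $K'_0$, respectively.

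Suppose that $p'\notin C(K_0)$. Then $p'$ is the image of $p$ under a nonconstant endomorphism of $C_{K_0}$. This is an automorphism by the Riemann--Hurwitz formula, and it is defined over $k_0$ because the automorphism group scheme of $C$ is finite. Hence $k_0(p)=k_0(p')$. Choose a $k_0$-embedding of this field in $k$. Then $M\otimes_{k_0(p)}k$ is a localization of both $K_0\otimes_{k_0}k$ and $K'_0\otimes_{k_0}k$, so $K\cong K'$. The case $p\notin C(K'_0)$ is symmetric.

Now suppose that $p'\in C(K_0)$ and $p\in C(K'_0)$. Then $p$ and $p'$ are independent generic points over $k_0$. Let $B=k(C)$. For points $\xi,\xi'\in C(B)$ that are independent and generic over $k_0$, let $Z(\xi,\xi')$ be the total ring of fractions of $M\otimes_{k_0(p,p')}B$, formed using $(p,p')\mapsto(\xi,\xi')$.

The field $M$ is the field of fractions of $K_0\otimes_{k_0(p')}k_0(p,p')$. By flatness, $Z(\xi,\xi')$ is the total ring of fractions of $K_0\otimes_{k_0(p')}B$. Thus, as a $B$-algebra, it depends only on $\xi'$. By symmetry, it also depends only on $\xi$. Let $\eta\in C(B)$ be the generic point over $k$, and choose $\xi,\xi'\in C(k)$ independent and generic over $k_0$. Then
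\[
Z(\xi,\eta)\cong Z(\xi,\xi')\cong Z(\eta,\xi').
\]
For $p'\mapsto\eta$, the ring $K_0\otimes_{k_0(p')}B$ is a localization of $K_0\otimes_{k_0}k$. So the first of these three algebras is isomorphic to $K$ over $k$. Similarly, the last is isomorphic to $K'$.
\end{proof}

\begin{corollary}\label{sharp}
Let $k$ be as in Proposition~\ref{curves}, and let $\mathcal B\subseteq\Bir_k$ be the submonoid generated by countably many curves of genus at least $2$. An equivalence relation on $\mathcal B$ is the restriction of $\approx_K$, for some countably generated extension $K$, if and only if it is a cancellative congruence.
\end{corollary}
\begin{proof}
Sufficiency is Theorem~\ref{congr}. For necessity, apply Proposition~\ref{curves} to fields of the form $K(V)$ and $K(W)$, cancelling one curve at a time.
\end{proof}

On the whole monoid $\Bir_k$, the congruence $\approx_K$ need not be cancellative, as shown by $K=k=\mathbb{C}$ and the examples of \cite{BCSS}. Theorem~\ref{absorb} determines all possibilities for the class of the identity, and Theorem~\ref{congr} realizes all cancellative congruences. We do not know a description of all the non-cancellative congruences of the form $\approx_K$.

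\begin{thebibliography}{99}
\bibitem{BCSS} A.~Beauville, J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc and P.~Swinnerton-Dyer, \emph{Vari\'et\'es stablement rationnelles non rationnelles}, Ann. of Math. (2) \textbf{121} (1985), 283--318.
\bibitem{Cor} A.~L.~S.~Corner, \emph{On a conjecture of Pierce concerning direct decompositions of Abelian groups}, Proc. Colloq. Abelian Groups (Tihany, 1963), Akad\'emiai Kiad\'o, 1964, 43--48.
\bibitem{Dev} J.~K.~Deveney, \emph{Automorphism groups of ruled function fields and a problem of Zariski}, Proc. Amer. Math. Soc. \textbf{90} (1984), 178--180.
\bibitem{ES} P.~C.~Eklof and S.~Shelah, \emph{On groups $A$ such that $A\oplus\mathbb{Z}^n\cong A$}, Abelian Group Theory (Oberwolfach, 1985), Gordon and Breach, 1987, 149--163.
\bibitem{FK} E.~Fried and J.~Koll\'ar, \emph{Automorphism groups of fields}, Universal Algebra (Esztergom, 1977), Colloq. Math. Soc. J\'anos Bolyai \textbf{29}, North-Holland, 1982, 293--303.
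\bibitem{GX} T.~Gong and S.~Xu, \emph{Irrationality of the first stabilization of a complex smooth cubic threefold}, arXiv:2609.21642.
\bibitem{GM} W.~T.~Gowers and B.~Maurey, \emph{Banach spaces with small spaces of operators}, Math. Ann. \textbf{307} (1997), 543--568.
\bibitem{Hanf} W.~Hanf, \emph{On some fundamental problems concerning isomorphism of Boolean algebras}, Math. Scand. \textbf{5} (1957), 205--217.
\bibitem{Kani} E.~Kani, \emph{Bounds on the number of non-rational subfields of a function field}, Invent. Math. \textbf{85} (1986), 185--198.
\bibitem{Kap} I.~Kaplansky, \emph{Infinite Abelian Groups}, University of Michigan Press, 1954.
\bibitem{Ket} J.~Ketonen, \emph{The structure of countable Boolean algebras}, Ann. of Math. (2) \textbf{108} (1978), 41--89.
\bibitem{MPSS} R.~Miller, B.~Poonen, H.~Schoutens and A.~Shlapentokh, \emph{A computable functor from graphs to fields}, J. Symb. Log. \textbf{83} (2018), 326--348.
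\bibitem{Sti} H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Graduate Texts in Mathematics \textbf{254}, Springer, 2009.
\end{thebibliography}
\end{document}
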